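\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\def\bbR{\mathbb{R}}
\def\bbZ{\mathbb{Z}}
\def\D{\mathscr{D}}
\def\F{\mathcal{F}}
\def\W{\mathcal{W}}
\def\N{\mathcal{N}}

\begin{document}

\title[Two weight inequalities for all exponents]{Two weight norm inequalities for the multilinear fractional integrals: the full range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B20, 42B25, 47G40}

\begin{abstract}
We characterize the boundedness of the $m$-linear fractional integral from $L^{p_1}(\sigma_1)\times\dots\times L^{p_m}(\sigma_m)$ to $L^q(w)$ and to $L^{q,\infty}(w)$, for arbitrary locally finite measures and all
\[
 1<p_1,\dots,p_m<\infty,\qquad 0<q<\infty .
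\]
The conditions are given by explicit potentials of Wolff type. The main new case is $q<1$, where an explicit criterion was missing even for $m=1$. The results hold for all positive dyadic operators and answer, for $p>1$, two questions of H\"anninen and Verbitsky. The strong type criterion also covers dyadic maximal operators.
\end{abstract}

\keywords{Multilinear fractional integral; two weight inequality; Wolff potential.}
\maketitle

\section{Introduction and Main Results}

Let $\sigma_1,\dots,\sigma_m$ and $w$ be weights, that is, arbitrary locally finite Borel measures on $\bbR^n$. For $0<\alpha<mn$, the $m$-linear fractional integral is
\[
 \mathcal I_\alpha(f_1\sigma_1,\dots,f_m\sigma_m)(x)=\int_{\bbR^{mn}}
 \frac{f_1(y_1)\cdots f_m(y_m)\,d\sigma_1(y_1)\cdots d\sigma_m(y_m)}{(|x-y_1|+\dots+|x-y_m|)^{mn-\alpha}}.
\]
We study the best constants $\mathscr N$ and $\mathscr N_{\rm weak}$ in the inequalities
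\begin{align}
 \|\mathcal I_\alpha(f_1\sigma_1,\dots,f_m\sigma_m)\|_{L^q(w)}&\le\mathscr N\prod_{i=1}^m\|f_i\|_{L^{p_i}(\sigma_i)},\label{eq:norm}\\
 \|\mathcal I_\alpha(f_1\sigma_1,\dots,f_m\sigma_m)\|_{L^{q,\infty}(w)}&\le\mathscr N_{\rm weak}\prod_{i=1}^m\|f_i\|_{L^{p_i}(\sigma_i)}.\label{eq:weak}
\end{align}
Here $1<p_i<\infty$ and $0<q<\infty$. We write $1/p=1/p_1+\dots+1/p_m$, and $1/r=1/q-1/p$ when $q<p$.

In the linear case, Sawyer \cite{S1,S2} solved both problems for $p\le q$ by test conditions; see \cite{LSU} for the dyadic version. For $1<q<p$, the strong type is characterized by two Wolff potentials, by the work of Cascante, Ortega and Verbitsky \cite{COV1,COV2} and Tanaka \cite{T1}. For $q<1$, explicit criteria were known under extra assumptions, such as the dyadic logarithmic bounded oscillation condition \cite{COV2} or an $A_\infty$ relation between the weights \cite{HV2}. For general weights, H\"anninen and Verbitsky \cite{HV1} characterized the inequality by the existence of a suitable factorization of the coefficients of the operator. They asked whether there is an explicit integral condition, and whether a certain family of Wolff potentials gives sufficient conditions.

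In the bilinear case, Li and Sun \cite{LS} characterized \eqref{eq:norm} and \eqref{eq:weak} by Sawyer type test conditions when $q\ge p_1,p_2$ and $p_1+p_2\ge p_1p_2$. The strong type was then settled for $q>1$, $q\ge p$ by Tanaka \cite{T2}, for all $q>1$ by H\"anninen, Hyt\"onen and Li \cite{HHL}, and for all $q>1$ and all $m$ by Tanaka \cite{T3}. These proofs use the dual of $L^q(w)$ and do not reach $q<1$. This is a serious restriction when $m\ge2$, since $p$ can be close to $1/m$, and the unweighted relation $1/q=1/p-\alpha/n$ then allows $q<1$. For sufficient conditions in this range, and for criteria for special classes of weights, see \cite{M,KMM}.

This paper treats all exponents and all weights. To state the conditions, fix a dyadic grid $\D$, an exponent $\tau\in[q,\infty]$, and numbers $\lambda_Q\ge0$, $Q\in\D$, which vanish whenever $\sigma_1(Q)\cdots\sigma_m(Q)=0$. We use the conventions $0/0=0$ and $\sup\emptyset=0$. With $\langle f\rangle_Q^\sigma=\sigma(Q)^{-1}\int_Q|f|\,d\sigma$, put
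\begin{equation}\label{eq:T}
 T(\vec f)(x)=\Big\|\Big(\lambda_Q\prod_{i=1}^m\langle f_i\rangle_Q^{\sigma_i}1_Q(x)\Big)_{Q\in\D}\Big\|_{\ell^\tau}.
\end{equation}
The fractional integral corresponds to
\begin{equation}\label{eq:lambda}
 \tau=1,\qquad\lambda_Q=|Q|^{\alpha/n-m}\sigma_1(Q)\cdots\sigma_m(Q),
\end{equation}
and to the $2^n$ grids
\[
 \D_e=\{2^{-k}([0,1)^n+j+(-1)^ke):k\in\bbZ,\ j\in\bbZ^n\},\qquad e\in\{0,1/3\}^n.
\]

For dyadic cubes $S\subset P$, we call $[P,S]=\{R\in\D:S\subset R\subset P\}$ a \emph{segment}. If $K$ is a non-negative function on segments, we write
\[
 K_P(x)=\sup\{K(P,S):x\in S\subset P\}.
\]
Let $\kappa$ be the largest $k\in\{0,\dots,m\}$ with $1/p_1+\dots+1/p_k<1/q$. Set $q_0=q$, $\tau_0=\tau$ and
\[
 \frac1{q_k}=\frac1{q_{k-1}}-\frac1{p_k},\qquad
 \frac1{\tau_k}=\Big(\frac1{\tau_{k-1}}-\frac1{p_k}\Big)_+,\qquad1\le k\le\kappa,
\]
so that $q_k\le\tau_k$. Let $\psi_k(t)=t^{q_k}$ for $t>1$ and $\psi_k(t)=t^{\tau_k}$ for $0\le t\le1$, the latter being read as $0$ if $\tau_k=\infty$. Starting from
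\[
 K^0(P,S)=\|(\lambda_R)_{R\in[P,S]}\|_{\ell^\tau},
\]
we define for $1\le k\le\kappa$
\begin{align}
 \Theta^k(P,S)&=\sup_{0<t<K^{k-1}(P,S)}t\bigg(\frac1{\sigma_k(P)}\int_P\psi_{k-1}\Big(\frac{K_P^{k-1}}t\Big)dw\bigg)^{1/p_k},\label{eq:Theta}\\
 K^k(P,S)&=\sup\big\|\big(\Theta^k(P_j,S_j)\big)_j\big\|_{\ell^{\tau_k}}.\label{eq:K}
\end{align}
The last supremum is over all collections of pairwise disjoint segments $[P_j,S_j]$ contained in $[P,S]$. Thus $K^k_Q(x)$ is a variation norm along the cubes between $Q$ and $x$. Finally, let
\begin{equation}\label{eq:W}
 \W_q(Q)=\sum_{\text{orderings}}\frac{\|K_Q^\kappa\|_{L^{q_\kappa}(w)}}{\prod_{i>\kappa}\sigma_i(Q)^{1/p_i}},
\end{equation}
where the construction is repeated for each of the $m!$ orderings of the pairs $(\sigma_i,p_i)$. In other words, we form potentials as long as the exponents permit, and then test with the remaining weights. No test functions, sparse families or auxiliary coefficients are involved.

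\begin{Theorem}\label{thm:main}
Let $m\ge1$, $0<\alpha<mn$, $1<p_1,\dots,p_m<\infty$ and $0<q<\infty$. Let $\sigma_1,\dots,\sigma_m,w$ be weights, and form the quantities \eqref{eq:W} from \eqref{eq:lambda} in each grid $\D_e$.

\textup{(i)} If $q\le1$, then
\[
 \mathscr N\simeq\max_e\sup_{Q\in\D_e}\W_q(Q).
\]
If $q>1$, the same holds with $\W_q$ replaced by the quantity $\W_1$ formed from the $m+1$ pairs $(\sigma_1,p_1),\dots,(\sigma_m,p_m),(w,q')$ and the numbers $\lambda_Q$ with $w(Q)>0$.

\textup{(ii)} Fix any $0<s<\min\{1,p,q\}$. Then
\[
 \mathscr N_{\rm weak}\simeq
 \begin{cases}
 \displaystyle\max_e\sup_{Q\in\D_e}\frac{\W_s(Q)}{w(Q)^{1/s-1/q}},&q\ge p,\\[4mm]
 \displaystyle\max_e\Big\|\sup_{Q\in\D_e}\frac{\W_s(Q)\,1_Q}{w(Q)^{1/s-1/p}}\Big\|_{L^{r,\infty}(w)},&q<p.
 \end{cases}
\]
The implied constants depend only on $n,m,\alpha$ and the exponents.
\end{Theorem}

For $q>1$, part (i) is another form of the results of \cite{HHL,T3}, and is included to make the statement complete. The endpoint $p_i=1$, which is also part of the first question in \cite{HV1}, is not treated here.

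For linear operators the condition reduces to a single integral.

\begin{Theorem}\label{thm:linear}
Let $0<q\le1<p<\infty$ and $Tf=\sum_Q\lambda_Q\langle f\rangle_Q^\sigma1_Q$. Put $\rho_P=\sum_{R\subset P}\lambda_R1_R$ and
\[
 W(x)=\sum_{R\ni x}\lambda_R\sup_{P\supset R}\bigg(\frac1{\sigma(P)}\int_P\min\big\{\rho_P(z),\,\rho_P(x)^{1-q}\rho_P(z)^q\big\}\,dw(z)\bigg)^{p'-1}.
\]
Then
\[
 \|T\|_{L^p(\sigma)\to L^q(w)}\simeq\bigg(\int W^{\frac{(p-1)q}{p-q}}\,dw\bigg)^{\frac1q-\frac1p}.
\]
The same holds when the cubes in $T$ and $W$ are restricted to the subcubes of a given cube $Q$.
\end{Theorem}

This answers the first question of \cite{HV1} for $p>1$. It also simplifies Theorem~\ref{thm:main} in the bilinear case $p\le q\le1$, where $\kappa=1$. Let $W_{i,Q}$ be the potential restricted to $Q$ and formed from $\sigma_i$, $p_i$ and \eqref{eq:lambda}. Then
\begin{equation}\label{eq:bilinear}
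 \mathscr N\simeq\max_e\max_{i\ne j}\sup_{Q\in\D_e}\frac1{\sigma_j(Q)^{1/p_j}}\bigg(\int_QW_{i,Q}^{\frac{(p_i-1)q}{p_i-q}}\,dw\bigg)^{\frac1q-\frac1{p_i}}.
\end{equation}

The second question of \cite{HV1} concerns the potentials
\[
 V_\gamma=\sum_Q\lambda_Q\Big(\frac{w(Q)}{\sigma(Q)}\Lambda_{\gamma,Q}\Big)^{p'-1}1_Q,\qquad
 \Lambda_{\gamma,Q}=\Big(\frac1{w(Q)}\int_Q\rho_Q^\gamma\,dw\Big)^{1/\gamma}.
\]
It is shown there that the condition $V_\gamma\in L^{(p-1)q/(p-q)}(w)$ is sufficient for $\gamma\ge1$, not sufficient for $\gamma<q$, and not necessary for $\gamma\ge q$. Its sufficiency for $q\le\gamma<1$ was left open. The answer is negative.

\begin{Theorem}\label{thm:example}
Let $0<q<1<p<\infty$ and $0<\gamma<1$. There are weights $\sigma,w$ on $\bbR$ and numbers $\lambda_Q$ such that $V_\gamma\in L^{(p-1)q/(p-q)}(w)$, while $T$ is unbounded from $L^p(\sigma)$ to $L^q(w)$.
\end{Theorem}

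Several ideas below come from earlier work. The use of parallel stopping cubes follows \cite{H}, and the iteration of potentials over all orderings follows \cite{HHL,T3}. The weak type argument adapts those of \cite{S1,LS}. The function $\min\{t,t^q\}$ is familiar from estimates for sums of independent random variables \cite{JS}. In the proof of necessity, duality is replaced by a construction of almost extremal functions, one cube at a time from the top down. It was suggested by the greedy method for submodular maximization \cite{NWF}.

Section~\ref{sec:pre} contains the reduction to the dyadic operator \eqref{eq:T}. The two parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:strong} and~\ref{sec:weak}, and the other two theorems in Section~\ref{sec:linear}.

\section{Preliminaries}\label{sec:pre}

We use the following known fact (see \cite{HP} and \cite[Proposition 2.1]{LS}): every cube $Q\subset\bbR^n$ is contained in a cube of some $\D_e$ whose side length is at most $6\,l(Q)$. The next proposition is a standard consequence.

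\begin{Proposition}\label{prop:dyadic}
Let $T^e$ be the operator \eqref{eq:T}, \eqref{eq:lambda} in the grid $\D_e$. For $f_i\ge0$, we have the pointwise estimate
\[
 \mathcal I_\alpha(f_1\sigma_1,\dots,f_m\sigma_m)\simeq\sum_eT^e(\vec f).
\]
\end{Proposition}

\begin{proof}
The kernel of the right side is the sum of $l(Q)^{\alpha-mn}$ over the cubes of the grids $\D_e$ which contain $x,y_1,\dots,y_m$. Let $d=\sum_i|x-y_i|>0$. All these cubes have $l(Q)\gtrsim d$, each grid has at most one of each size, and one of them has $l(Q)\lesssim d$. So the sum is comparable to $d^{\alpha-mn}$. If $d=0$, both kernels are infinite.
\end{proof}

Let $T_Q$ denote the operator \eqref{eq:T} with the cubes restricted to subcubes of $Q$. We write $\N_q$ and $\N_q(Q)$ for the norms of $T$ and $T_Q$ from $\prod_iL^{p_i}(\sigma_i)$ to $L^q(w)$, and $\N_{\rm weak}$ for the norm of $T$ into $L^{q,\infty}(w)$. Any finitely many dyadic cubes are contained in at most $2^n$ dyadic cubes, so monotone convergence gives $\N_q\simeq\sup_Q\N_q(Q)$.

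\begin{Theorem}\label{thm:dyadic}
Let $1<p_1,\dots,p_m<\infty$ and $0<q<\infty$, and let the numbers $\lambda_Q$ be as in \eqref{eq:T}.

\textup{(i)} If $q\le\tau\le\infty$, then for every $Q_0\in\D$,
\[
 \N_q(Q_0)\simeq\sup_{Q\subset Q_0}\W_q(Q).
\]

\textup{(ii)} If $\tau=1$ and $0<s<\min\{1,p,q\}$, then $\N_{\rm weak}$ is comparable to the expression in Theorem~\ref{thm:main}\,\textup{(ii)}, taken in the single grid $\D$.

The implied constants depend only on $n$, $m$ and the exponents.
\end{Theorem}

Theorem~\ref{thm:main} follows from this and Proposition~\ref{prop:dyadic}. For the strong type with $q>1$, note that for $\tau=1$ and $g\ge0$,
\[
 \int T(\vec f)\,g\,dw=\Big\|\sum_Q\lambda_Q\prod_{i=1}^m\langle f_i\rangle_Q^{\sigma_i}\langle g\rangle_Q^w1_Q\Big\|_{L^1(w)},
\]
so that $\N_q$ is the norm of an $(m+1)$-linear operator into $L^1(w)$.

The numbers $K^k(P,S)$ increase when the segment is enlarged. If $q<p$, then $\kappa=m$ for every ordering, so $\W_q(Q)$ increases with $Q$ and part (i) reads
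\begin{equation}\label{eq:local}
 \N_q(Q)\simeq\W_q(Q)\qquad(q<p).
\end{equation}

The choice $\tau=\infty$ gives the multilinear dyadic maximal operators, for all $0<q<\infty$. For instance, if $m=1$, $q<p$ and $\rho_Q=\sup_{R\subset Q}\lambda_R1_R$, then
\[
 \N_q^{\,r}\simeq\int\sup_{Q\ni x}\ \sup_{0<t<\rho_Q(x)}t^q\bigg(\frac1{\sigma(Q)}\int_{\{\rho_Q>t\}}\rho_Q^q\,dw\bigg)^{\frac q{p-q}}dw(x).
\]
For comparison, the earlier criteria for general weights involve all subcollections of cubes or all linearizations \cite{V,HHL}, and the simpler necessary and sufficient conditions of \cite{HV2} are separated by a gap.

It suffices to prove part (i) on a finite tree. Indeed, replace $\lambda_R$ by $0$ when $l(R)<2^{-l}$. Each $\psi_k$ is non-decreasing and left continuous, so by induction on $k$ the corresponding $\Theta^k$ and $K^k$ increase to the original ones as $l\to\infty$. The same is true of $\N_q(Q_0)$. After the truncation, $K^k(P,S)$ vanishes if $l(P)<2^{-l}$, and otherwise it does not change when a smaller cube $S$ is replaced by its ancestor of side length $2^{-l}$. Thus, in Section~\ref{sec:strong}, \emph{all cubes belong to the finite family $\{R\subset Q_0:l(R)\ge2^{-l}\}$}. All $K^k(P,S)$ are then finite, because $\psi_{k-1}(t)\le t^{q_{k-1}}$ and $q_{k-1}<p_k$. They vanish if some $\sigma_i(P)=0$.

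We finish with some elementary estimates. Let $0<q\le\tau\le\infty$, $q<\infty$, and let $\psi$ be the function $\psi_0$ for these exponents. For $y>0$ and $X,D\ge0$, put
\[
 \phi(y,X)=y\,\psi(Xy^{-1/q}),\qquad E(y,D)=D^{1/\tau}(y+D)^{1/q-1/\tau},
\]
where $D^{1/\infty}=1$, and let $\phi(0,X)=X^q$. For $y>0$ we have
\[
 \phi(y,X)=\begin{cases}\min\{X^q,X^\tau y^{1-\tau/q}\},&\tau<\infty,\\ X^q1_{\{X^q>y\}},&\tau=\infty.\end{cases}
\]
Hence $\phi$ is non-decreasing in $X$, non-increasing in $y$, and at most $X^q$. We write $\phi_k$ and $E_k$ for these functions with the exponents $q_k,\tau_k$.

\begin{Lemma}\label{lm:phi}
\textup{(a)} For $y\ge0$ and $X_j\ge0$, we have $\|(X_j)\|_{\ell^\tau}^q\le y+\sum_j\phi(y,X_j)$.

\textup{(b)} If $y>0$ and $X\le2^{-1/q}E(y,D)$, then $\phi(y,X)\le D$.
\end{Lemma}

\begin{proof}
(a) Since $q\le\tau$, the left side is subadditive under splitting of the index set. The indices with $X_j^q>y$ contribute at most $\sum X_j^q=\sum\phi(y,X_j)$. The others contribute at most $y$ if $\tau=\infty$ or $y=0$. In the remaining case they contribute $yZ^{q/\tau}\le y+yZ$, where $Z=\sum(X_jy^{-1/q})^\tau$ and $yZ=\sum\phi(y,X_j)$.

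(b) If $D\ge y$, then $X^q\le D$. If $D<y$, then $X\le D^{1/\tau}y^{1/q-1/\tau}$. This gives $X^\tau y^{1-\tau/q}\le D$ for $\tau<\infty$, and $X^q\le y$ for $\tau=\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: The Strong Type}\label{sec:strong}

In this section we prove Theorem~\ref{thm:dyadic}\,(i). The first two subsections give the upper bound for $\N_q(Q_0)$, and the third gives the lower bound.

\subsection{The special case}
We start with an estimate involving only one weight $\sigma$ besides $w$.

\begin{Lemma}\label{lm:special}
Let $0<q<p<\infty$, $q\le\tau\le\infty$, $1/r=1/q-1/p$ and $1/\nu=(1/\tau-1/p)_+$. Let $\F$ be a finite family of dyadic cubes of positive $\sigma$-measure. For $F\in\F$, let $\rho_F$ and $v_F$ be non-negative simple functions supported in $F$ and constant on every $F'\in\F$ with $F'\subsetneq F$. Suppose that
\begin{equation}\label{eq:hyp}
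 t^p\int_F\psi(\rho_F/t)\,dw\le v_F(x)^p\sigma(F)\qquad\text{whenever }0<t<\rho_F(x).
\end{equation}
Then for all numbers $a_F\ge0$,
\[
 \big\|\,\|(a_F\rho_F)_F\|_{\ell^\tau}\big\|_{L^q(w)}\lesssim\Big(\sum_Fa_F^p\sigma(F)\Big)^{1/p}\big\|\,\|(v_F)_F\|_{\ell^\nu}\big\|_{L^r(w)}.
\]
\end{Lemma}

\begin{proof}
Let $Y=\|(v_G)_{G\in\F}\|_{\ell^\nu}^r$. On each $F\in\F$, put
\[
 Y_F=\|(v_G)_{G\supsetneq F}\|_{\ell^\nu}^r,\qquad Y_F^+=\|(v_G)_{G\supset F}\|_{\ell^\nu}^r.
\]
Then $Y_F$ is a constant, $v_F^r\le Y_F^+\le Y$, and $\sum_F(Y_F^+-Y_F)1_F=Y$. We claim that
\begin{equation}\label{eq:onecube}
 \int_F\phi(Y_F^+,a_F\rho_F)\,dw\lesssim a_F^p\sigma(F)+\int_F(Y_F^+-Y_F)\,dw.
\end{equation}
Assume this for the moment. By Lemma~\ref{lm:phi}\,(a) with $y=Y(x)$, and since $\phi(Y,\cdot)\le\phi(Y_F^+,\cdot)$ on $F$, we get
\[
 \int\|(a_F\rho_F)_F\|_{\ell^\tau}^q\,dw\lesssim\int Y\,dw+\sum_Fa_F^p\sigma(F).
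\]
The lemma follows on replacing $a_F$ by $ca_F$ and optimizing in $c>0$.

To prove \eqref{eq:onecube}, fix $F$ and write $a,\rho,v,Y^+$ for $a_F,\rho_F,v_F,Y_F^+$. If $h=\rho(x)>0$, letting $t\uparrow h$ in \eqref{eq:hyp} gives
\begin{align}
 h^{p-q}\int_{\{\rho\ge h\}}\rho^q\,dw&\le v(x)^p\sigma(F),\label{eq:high}\\
 h^{p-\tau}\int_{\{\rho\le h\}}\rho^\tau\,dw&\le v(x)^p\sigma(F)\qquad(\tau<\infty).\label{eq:low}
\end{align}
We split $\{\rho>0\}$ into three sets. Let $U_1$ be the part where $(a\rho)^q>Y^+$, let $U_2$ be the part of the rest where $Y^+\ge2Y_F$, and let $U_3$ be what remains. Empty sets may be ignored.

Choose $x\in U_1$ at which $\rho$ attains its minimum $h$ over $U_1$. Then $v(x)^p\le Y^+(x)^{p/r}<(ah)^{p-q}$, and \eqref{eq:high} shows that
\[
 \int_{U_1}\phi(Y^+,a\rho)\,dw=\int_{U_1}(a\rho)^q\,dw\le a^p\sigma(F).
\]
On $U_2$ we have $\phi(Y^+,a\rho)\le(a\rho)^q\le Y^+\le2(Y^+-Y_F)$.

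On $U_3$ we have $(a\rho)^q\le Y^+<2Y_F$. In particular, $Y_F>0$. If $\tau=\infty$, then $\phi(Y^+,a\rho)=0$ there. If $\tau<\infty$, then
\[
 \int_{U_3}\phi(Y^+,a\rho)\,dw\le a^\tau Y_F^{1-\tau/q}Z,\qquad Z:=\int_{U_3}\rho^\tau\,dw.
\]

Suppose first that $p\le\tau<\infty$, and let $h$ be the maximum of $\rho$ over $U_3$. By \eqref{eq:low}, $Z\le h^{\tau-p}(2Y_F)^{p/r}\sigma(F)$. Since $(ah)^q\le2Y_F$ and $p/r=p/q-1$,
\[
 a^\tau Y_F^{1-\tau/q}Z\lesssim a^p(ah)^{\tau-p}Y_F^{(p-\tau)/q}\sigma(F)\lesssim a^p\sigma(F).
\]

Now let $\tau<p$, so that $\tau/p+\tau/\nu=1$. Let $U$ be the set of $x\in U_3$ for which $\int_{U_3\cap\{\rho\le\rho(x)\}}\rho^\tau\,dw\ge Z/2$. Then $\int_U\rho^\tau\,dw\ge Z/2$. By \eqref{eq:low}, $v^\nu\ge\rho^\tau(Z/2\sigma(F))^{\nu/p}$ on $U$. On the other hand, on $U_3$,
\[
 v^\nu=(Y^+)^{\nu/r}-Y_F^{\nu/r}\lesssim Y_F^{\nu/r-1}(Y^+-Y_F).
\]
Integrating over $U$, we obtain
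\[
 Z^{\nu/\tau}\sigma(F)^{-\nu/p}\lesssim Y_F^{\nu/r-1}\int_F(Y^+-Y_F)\,dw.
\]
Since $\tau/r-\tau/\nu=\tau/q-1$, this means that
\[
 a^\tau Y_F^{1-\tau/q}Z\lesssim\big(a^p\sigma(F)\big)^{\tau/p}\Big(\int_F(Y^+-Y_F)\,dw\Big)^{\tau/\nu}.
\]
Young's inequality completes the proof of \eqref{eq:onecube}.
\end{proof}

\subsection{The general case}
Let $\W=\sup_{Q\subset Q_0}\W_q(Q)$ and $\|f_i\|_{L^{p_i}(\sigma_i)}=1$. We show that $\|T_{Q_0}(\vec f)\|_{L^q(w)}\lesssim\W$. We may assume that every $\sigma_i(Q_0)$ is positive.

Let $\F_i$ be the principal cubes of $f_i$. That is, $Q_0\in\F_i$, and with each $F$ the family contains the maximal $Q\subset F$ such that $\langle f_i\rangle_Q^{\sigma_i}>2\langle f_i\rangle_F^{\sigma_i}$. Put $a_{i,Q}=\langle f_i\rangle_F^{\sigma_i}$, where $F$ is the smallest cube of $\F_i$ containing $Q$. Then
\begin{equation}\label{eq:principal}
 \langle f_i\rangle_Q^{\sigma_i}\le2a_{i,Q},\qquad a_{i,Q}\,\sigma_i(Q)^{1/p_i}\le1,\qquad\sum_{F\in\F_i}a_{i,F}^{p_i}\sigma_i(F)\lesssim1.
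\end{equation}
The second estimate is H\"older's inequality. The third follows from the boundedness of the dyadic maximal operator on $L^{p_i}(\sigma_i)$, because the cubes of $\F_i$ strictly inside $F$ cover at most half of $F$ in $\sigma_i$-measure.

For $I\subset\{1,\dots,m\}$, let $\F_I=\{Q_0\}\cup\bigcup_{i\in I}\F_i$ and $a_{I,Q}=\prod_{i\in I}a_{i,Q}$. Given $x\in Q_0$, the cubes $F\in\F_I$ containing $x$ cut the chain of all cubes containing $x$ into disjoint segments $[F,S_F^I(x)]$. On each of them $a_{I,Q}$ is constant.

For any ordering of the pairs $(\sigma_i,p_i)$, labelled accordingly, and for $0\le k\le\kappa$, put $I=\{k+1,\dots,m\}$ and
\[
 G_k(x)=\Big\|\big(a_{I,F}\,K^k(F,S_F^I(x))\big)_{F\in\F_I,\,F\ni x}\Big\|_{\ell^{\tau_k}},\qquad x\in Q_0.
\]
This function does not depend on the order of the indices in $I$. Since $T_{Q_0}(\vec f)\le2^mG_0$, it is enough to show that
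\begin{equation}\label{eq:Gk}
 \|G_k\|_{L^{q_k}(w)}\lesssim\W\qquad\text{for every ordering and every }k\le\kappa.
\end{equation}
We use downward induction on $k$, for all orderings at once. If $k=m$, then $G_m=K_{Q_0}^m$ and \eqref{eq:Gk} is clear.

Let $k<m$. Then $G_k^{q_k}\le\sum_{i\in I}G_{k,i}^{q_k}$, where $G_{k,i}$ is defined like $G_k$ but with $F$ restricted to $\F_i$. Fix $i\in I$. After reordering $I$, we may assume that $i=k+1$.

If $q_k\ge p_i$, then $\kappa=k$ for this ordering. By $q_k\le\tau_k$, \eqref{eq:W} and \eqref{eq:principal},
\begin{align*}
 \int G_{k,i}^{q_k}\,dw&\le\sum_{F\in\F_i}a_{I,F}^{q_k}\|K_F^k\|_{L^{q_k}(w)}^{q_k}
 \le\W^{q_k}\sum_{F\in\F_i}\prod_{j\in I}\big(a_{j,F}\sigma_j(F)^{1/p_j}\big)^{q_k}\\
 &\le\W^{q_k}\sum_{F\in\F_i}a_{i,F}^{p_i}\sigma_i(F)\lesssim\W^{q_k}.
\end{align*}

If $q_k<p_i$, then $\kappa\ge k+1$. Let $J=I\setminus\{i\}$. For $x\in F\in\F_i$, put
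\[
 \rho_F(x)=a_{J,F}\,K^k(F,S_F^I(x)),\qquad v_F(x)=a_{J,F}\,\Theta^{k+1}(F,S_F^I(x)).
\]
Both functions are constant on each $F'\in\F_i$ with $F'\subsetneq F$, because $S_F^I(x)$ is the same for all $x\in F'$. Since $\rho_F\le a_{J,F}K_F^k$, the definition \eqref{eq:Theta} gives \eqref{eq:hyp} with the exponents $p_i,q_k,\tau_k$ and the weight $\sigma_i$. By Lemma~\ref{lm:special} and \eqref{eq:principal},
\[
 \|G_{k,i}\|_{L^{q_k}(w)}\lesssim\big\|\,\|(v_F)_{F\in\F_i}\|_{\ell^{\tau_{k+1}}}\big\|_{L^{q_{k+1}}(w)}.
\]
For fixed $x$, the segments $[F,S_F^I(x)]$ are disjoint. Each of them lies in a segment $[F^*,S_{F^*}^J(x)]$ with $F^*\in\F_J$, and then $a_{J,F}=a_{J,F^*}$. Hence \eqref{eq:K} gives $\|(v_F(x))_F\|_{\ell^{\tau_{k+1}}}\le G_{k+1}(x)$, and the induction hypothesis applies. This proves \eqref{eq:Gk}.

\subsection{The necessity}\label{sub:nec}
Fix an ordering and a cube $Q\subset Q_0$. We have to prove that
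\[
 \|K_Q^\kappa\|_{L^{q_\kappa}(w)}\lesssim\N_q(Q_0)\prod_{i>\kappa}\sigma_i(Q)^{1/p_i}.
\]
Put $f_i=1_Q$ for $i>\kappa$. If $\kappa=0$, this gives the estimate at once. Otherwise it turns $T_Q$ into a $\kappa$-linear operator with the same coefficients and the same $K^0,\dots,K^\kappa$, whose norm is at most the right side. So we may assume that $\kappa=m$ and $Q=Q_0$. Then $q<p$ and $q_m=r$, and our goal is
\begin{equation}\label{eq:goal}
 \int(K_{Q_0}^m)^r\,dw\lesssim\N_q(Q_0)^r.
\end{equation}

Let $C_0=(\tau/q)^{1/\tau}$, with $C_0=1$ if $\tau=\infty$, and define
\[
 c_k=2^{-1/q_{k-1}}/C_{k-1},\qquad C_k=2/c_k,\qquad1\le k\le m.
\]
Fix $\delta>0$. We construct positive numbers $y_Q,a_{1,Q},\dots,a_{m,Q}$ from the top down, and write $b_{k,Q}=\prod_{i>k}a_{i,Q}$. To start, let $y_{Q_0}=\delta$, and assign the values $a_{k,\hat Q_0}=\delta$ to the parent $\hat Q_0$ of $Q_0$.

Suppose that $y_Q$ and the numbers $a_{k,\hat Q}$ of the parent $\hat Q$ are known. For $k=m,m-1,\dots,1$, in this order, consider the numbers $A=2^ja_{k,\hat Q}$, $j\ge1$, such that
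\begin{equation}\label{eq:stop}
 \int_Q\phi_{k-1}\big(y_Q,\,c_kA\,b_{k,Q}K_Q^{k-1}\big)\,dw>A^{p_k}\sigma_k(Q).
\end{equation}
There are only finitely many, since $\phi_{k-1}(y,X)\le X^{q_{k-1}}$ and $q_{k-1}<p_k$, and since both sides vanish if $\sigma_k(Q)=0$. If there are none, let $a_{k,Q}=a_{k,\hat Q}$. Otherwise let $a_{k,Q}$ be the largest one, and put $Q$ into a family $\mathcal G_k$. When all $a_{k,Q}$ have been chosen, set
\[
 y_Q^+=\big\|\big(y_Q^{1/q},\,\lambda_Qb_{0,Q}\big)\big\|_{\ell^\tau}^q,\qquad\Delta_Q=y_Q^+-y_Q,
\]
and let $y_{Q'}=y_Q^+$ for the children $Q'$ of $Q$.

The numbers $y_Q$, $a_{k,Q}$ and $b_{k,Q}$ do not decrease as $Q$ shrinks. No number $2^ja_{k,Q}$ with $j\ge1$ satisfies \eqref{eq:stop}. By the monotonicity of $\phi_{k-1}$, it follows that
\begin{equation}\label{eq:nostop}
 \int_Q\phi_{k-1}\big(u,\,c_kA\,b_{k,Q}K_Q^{k-1}\big)\,dw\le(2A)^{p_k}\sigma_k(Q)
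\end{equation}
for all real $A\ge a_{k,Q}$ and $u\ge y_Q$. For a segment $[P,S]$, put
\[
 D_k(P,S)=\sum_{R\in[P,S]}\Big(\frac{b_{k,P}}{b_{k,R}}\Big)^q\Delta_R.
\]
Note that $D_{k-1}\le D_k$.

\begin{Lemma}\label{lm:control}
For $0\le k\le m$ and every segment $[P,S]$,
\[
 b_{k,P}\,K^k(P,S)\le C_k\,E_k\big(y_P,D_k(P,S)\big).
\]
\end{Lemma}

\begin{proof}
We first show that if $[P_j,S_j]$ are disjoint segments in $[P,S]$ and $\eta_j=b_{k,P}/b_{k,P_j}\le1$, then
\begin{equation}\label{eq:sum}
 \big\|\big(\eta_jE_k(y_{P_j},D_k(P_j,S_j))\big)_j\big\|_{\ell^{\tau_k}}\le E_k\big(y_P,D_k(P,S)\big).
\end{equation}
Let $D=D_k(P,S)$ and
\[
 d_j=\eta_j^qD_k(P_j,S_j)=\sum_{R\in[P_j,S_j]}\Big(\frac{b_{k,P}}{b_{k,R}}\Big)^q\Delta_R,
\]
so that $\sum_jd_j\le D$. We have $y_{P_j}=y_P+\sum_{P_j\subsetneq R\subset P}\Delta_R$, and $\eta_j\le b_{k,P}/b_{k,R}$ for these $R$. Hence $\eta_j^qy_{P_j}+d_j\le y_P+D$. Since $\eta_j\le\eta_j^{q/q_k}$ and $E_k$ is homogeneous of degree $1/q_k$, the $j$th term in \eqref{eq:sum} is at most
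\[
 E_k(\eta_j^qy_{P_j},d_j)\le d_j^{1/\tau_k}(y_P+D)^{1/q_k-1/\tau_k}.
\]
This proves \eqref{eq:sum}.

Now let $k=0$. If $\tau<\infty$, then
\[
 (\lambda_Rb_{0,R})^\tau=(y_R^+)^{\tau/q}-y_R^{\tau/q}\le\frac\tau q\,\Delta_R\,(y_R^+)^{\tau/q-1}.
\]
Thus $\lambda_Rb_{0,R}\le C_0E_0(y_R,\Delta_R)$, and this is obvious if $\tau=\infty$. The case $k=0$ follows from \eqref{eq:sum}, applied to the segments $[R,R]$.

Let $k\ge1$, and assume the lemma for $k-1$. By \eqref{eq:K} and \eqref{eq:sum}, it suffices to prove that for every segment,
\begin{equation}\label{eq:Thetabound}
 b_{k,P}\,\Theta^k(P,S)\le C_kE_k(y_P,D),\qquad D:=D_{k-1}(P,S)\le D_k(P,S).
\end{equation}
We may assume that $\sigma_k(P)>0$. Put $u=y_P+D$ and
\[
 t_0=\frac{u^{1/q_{k-1}}}{c_kb_{k-1,P}},\qquad
 g(t)=t\bigg(\frac1{\sigma_k(P)}\int_P\psi_{k-1}(K_P^{k-1}/t)\,dw\bigg)^{1/p_k}.
\]
For $0<t\le t_0$, apply \eqref{eq:nostop} with $A=u^{1/q_{k-1}}/(c_kb_{k,P}t)\ge a_{k,P}$. This gives $g(t)\le2At\,u^{-1/p_k}$, that is,
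\[
 b_{k,P}\,g(t)\le C_ku^{1/q_k},\qquad0<t\le t_0.
\]
By the induction hypothesis and $c_kC_{k-1}\le1$,
\[
 K^{k-1}(P,S)\le(D/u)^{1/\tau_{k-1}}t_0\le t_0.
\]
If $\tau_{k-1}\ge p_k$, then $E_k(y_P,D)=u^{1/q_k}$ and \eqref{eq:Thetabound} follows. If $\tau_{k-1}<p_k$, we use that $\psi_{k-1}(cz)\le c^{\tau_{k-1}}\psi_{k-1}(z)$ for $c\ge1$. For $0<t<K^{k-1}(P,S)$ this yields
\[
 g(t)\le(t/t_0)^{1-\tau_{k-1}/p_k}g(t_0)\le(D/u)^{1/\tau_k}g(t_0).
\]
Since $E_k(y_P,D)=(D/u)^{1/\tau_k}u^{1/q_k}$, we again obtain \eqref{eq:Thetabound}.
\end{proof}

For $x\in Q_0$, let $S(x)$ be the smallest cube containing $x$, and put
\[
 y(x)=y_{S(x)}^+=\delta+\sum_{R\ni x}\Delta_R,\qquad H=\int_{Q_0}y\,dw<\infty.
\]
Since $b_{m,Q}=1$, Lemma~\ref{lm:control} with $k=m$ gives
\begin{equation}\label{eq:pointwise}
 K_{Q_0}^m(x)^r\le C_m^r\,y(x).
\end{equation}

It remains to estimate $H$. Let $F\in\mathcal G_k$. Then \eqref{eq:stop} holds for $Q=F$ and $A=a_{k,F}$. By Lemma~\ref{lm:control}, the choice of $c_k$ and Lemma~\ref{lm:phi}\,(b),
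\begin{align*}
 a_{k,F}^{p_k}\sigma_k(F)&\le\int_F\phi_{k-1}\big(y_F,\,c_kb_{k-1,F}K^{k-1}(F,S(x))\big)\,dw(x)\\
 &\le\int_FD_{k-1}(F,S(x))\,dw(x)\le\sum_{R\subset F}\Big(\frac{a_{k,F}}{a_{k,R}}\Big)^q\Delta_R\,w(R).
\end{align*}
For fixed $R$, the numbers $a_{k,F}$ with $R\subset F\in\mathcal G_k$ do not exceed $a_{k,R}$, and they at least double from each such cube to the next smaller one. Therefore
\[
 \sum_{F\in\mathcal G_k}a_{k,F}^{p_k}\sigma_k(F)\le\frac1{1-2^{-q}}\sum_R\Delta_R\,w(R)\le CH.
\]
Hence the functions $f_k=\max_{Q\subset Q_0}a_{k,Q}1_Q$ satisfy
\[
 \|f_k\|_{L^{p_k}(\sigma_k)}^{p_k}\le\delta^{p_k}\sigma_k(Q_0)+CH.
\]
Moreover, $\langle f_k\rangle_R^{\sigma_k}\ge a_{k,R}$ whenever $\lambda_R>0$. By the definition of $y$ and since $q\le\tau$,
\[
 y(x)\le\delta+\|(\lambda_Rb_{0,R})_{R\ni x}\|_{\ell^\tau}^q\le\delta+T_{Q_0}(\vec f)(x)^q.
\]
We conclude that
\[
 H\le\delta w(Q_0)+\N_q(Q_0)^q\prod_{k=1}^m\big(\delta^{p_k}\sigma_k(Q_0)+CH\big)^{q/p_k}.
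\]
Let $\varepsilon_\delta=2\delta w(Q_0)+\sum_k\delta^{p_k}\sigma_k(Q_0)$. If $H>\varepsilon_\delta$, the last inequality gives $H\lesssim\N_q(Q_0)^qH^{q/p}$. So in all cases
\begin{equation}\label{eq:H}
 H\le\varepsilon_\delta+C\N_q(Q_0)^r.
\end{equation}
Combining this with \eqref{eq:pointwise} and letting $\delta\to0$, we get \eqref{eq:goal}. The proof of Theorem~\ref{thm:dyadic}\,(i) is complete.

\section{Proof of Theorem~\ref{thm:main}: The Weak Type}\label{sec:weak}

We now prove Theorem~\ref{thm:dyadic}\,(ii). Let $\tau=1$, $0<s<\min\{1,p,q\}$ and $1/\beta=1/s-1/p$. By \eqref{eq:local}, we may replace $\W_s(Q)$ by $\N_s(Q)$ in the statement. Put
\[
 B=\sup\frac{\big(\sum_j\N_s(Q_j)^\beta\big)^{1/\beta}}{w(\bigcup_jQ_j)^{1/s-1/q}},
\]
where the supremum is over all finite collections of disjoint dyadic cubes. We first show that
\begin{equation}\label{eq:B}
 \N_{\rm weak}\simeq B.
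\end{equation}
By monotone convergence, we may assume here that only finitely many $\lambda_Q$ are non-zero.

Let $Q_j$ be disjoint, $U=\bigcup_jQ_j$, $N_j=\N_s(Q_j)$ and $Z=\sum_jN_j^\beta$. Choose $f_{i,j}\ge0$ supported in $Q_j$ such that
\[
 \|f_{i,j}\|_{L^{p_i}(\sigma_i)}^{p_i}=N_j^\beta,\qquad
 \|T_{Q_j}(f_{1,j},\dots,f_{m,j})\|_{L^s(w)}\ge\tfrac12N_j^{1+\beta/p}=\tfrac12N_j^{\beta/s}.
\]
With $f_i=\sum_jf_{i,j}$, Kolmogorov's inequality gives
\[
 \tfrac12Z^{1/s}\le\|1_UT(\vec f)\|_{L^s(w)}\lesssim w(U)^{1/s-1/q}\,\N_{\rm weak}\,Z^{1/p}.
\]
Hence $B\lesssim\N_{\rm weak}$.

Conversely, let $\|f_i\|_{L^{p_i}(\sigma_i)}=1$ and $\Omega_t=\{T(\vec f)>t\}$. This set is the union of the finitely many maximal cubes $Q_j$ for which $\sum_{R\supset Q_j}\lambda_R\prod_i\langle f_i\rangle_R^{\sigma_i}>t$. By maximality, $T(\vec f)\le t+T_{Q_j}(\vec f)$ on $Q_j$. Using Chebyshev's inequality, and then H\"older's inequality with $s/\beta+\sum_is/p_i=1$, we get
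\begin{align*}
 t^sw(\Omega_{2t})&\le\sum_j\N_s(Q_j)^s\prod_{i=1}^m\|1_{Q_j}f_i\|_{L^{p_i}(\sigma_i)}^s\\
 &\le\Big(\sum_j\N_s(Q_j)^\beta\Big)^{s/\beta}\le B^sw(\Omega_t)^{1-s/q}.
\end{align*}
The number $\Gamma=\sup_tt^qw(\Omega_t)$ is finite, since $T(\vec f)$ is bounded and has bounded support. The last estimate shows that $\Gamma\le2^qB^s\Gamma^{1-s/q}$. So $\Gamma^{1/q}\lesssim B$, and \eqref{eq:B} is proved.

It remains to evaluate $B$. If $q\ge p$, then $\beta(1/s-1/q)\ge1$, so
\[
 \sum_jw(Q_j)^{\beta(1/s-1/q)}\le w\Big(\bigcup_jQ_j\Big)^{\beta(1/s-1/q)}.
\]
Consequently $B=\sup_Q\N_s(Q)\,w(Q)^{1/q-1/s}$, as required.

If $q<p$, then $1/s-1/q=1/\beta-1/r>0$. Let $\Phi=\sup_Q\N_s(Q)\,w(Q)^{-1/\beta}1_Q$. For disjoint cubes $Q_j$ with union $U$, Kolmogorov's inequality gives
\[
 \sum_j\N_s(Q_j)^\beta\le\int_U\Phi^\beta\,dw\lesssim\|\Phi\|_{L^{r,\infty}(w)}^\beta\,w(U)^{1-\beta/r}.
\]
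Thus $B\lesssim\|\Phi\|_{L^{r,\infty}(w)}$. In the other direction, $\{\Phi>t\}$ is the union of the cubes with $\N_s(Q)^\beta>t^\beta w(Q)$. Let $U$ be the union of finitely many of them, and let $Q_j$ be the maximal ones among these. Then
\[
 t^\beta w(U)\le\sum_j\N_s(Q_j)^\beta\le B^\beta w(U)^{1-\beta/r},
\]
so $t\,w(U)^{1/r}\le B$. It follows that $\|\Phi\|_{L^{r,\infty}(w)}\le B$. This completes the proofs of Theorems~\ref{thm:dyadic} and~\ref{thm:main}.

\section{Proof of Theorems~\ref{thm:linear} and~\ref{thm:example}}\label{sec:linear}

In this section $m=\tau=1$. Then $q_1=r$, $\tau_1=p'$ and $(p-1)q/(p-q)=r/p'$.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $W_{Q_0}$ be the potential restricted to $Q_0$. It suffices to prove that $\N_q(Q_0)^r\simeq\int W_{Q_0}^{r/p'}dw$ on a finite tree. The general statement follows by monotone convergence, as in Section~\ref{sec:pre}. Put
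\[
 A_P(h)=\frac1{\sigma(P)}\int_P\min\{\rho_P,h^{1-q}\rho_P^q\}\,dw=\frac h{\sigma(P)}\int_P\psi_0(\rho_P/h)\,dw,
\]
which is continuous and non-decreasing in $h>0$. If $x\in S\subset P$ and $h=K^0(P,S)>0$, then $h\le\rho_P(x)$, and \eqref{eq:Theta} gives
\[
 \Theta^1(P,S)^{p'}=h\,A_P(h)^{p'-1}\le\sum_{R\in[P,S]}\lambda_R\,A_P(\rho_P(x))^{p'-1}.
\]
Hence $(K_{Q_0}^1)^{p'}\le W_{Q_0}$, and the upper bound for $\N_q(Q_0)$ follows from \eqref{eq:local}.

For the lower bound we use the construction of Subsection~\ref{sub:nec}, writing $a_Q=a_{1,Q}$. Fix $x\in Q_0$ and let $u=y(x)$, so that $u^{1/q}=\delta^{1/q}+\sum_{R\ni x}\lambda_Ra_R$. For $P\ni x$ we have $u\ge y_P$ and $h:=u^{1/q}/a_P\ge\rho_P(x)$. Apply \eqref{eq:nostop} with $A=a_P$, and note that $\psi_0(c_1z)\ge c_1\psi_0(z)$. We get $c_1uh^{-1}A_P(h)\le(2a_P)^p$, and so
\[
 A_P(\rho_P(x))\le A_P(h)\lesssim a_P^{p-1}u^{1/q-1}.
\]
Since $a_P\le a_R$ for $P\supset R$,
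\[
 W_{Q_0}(x)\lesssim u^{(1/q-1)(p'-1)}\sum_{R\ni x}\lambda_Ra_R\le y(x)^{p'/r}.
\]
Now use \eqref{eq:H} and let $\delta\to0$.
\end{proof}

By \eqref{eq:local} and Theorem~\ref{thm:linear}, both $\|K_Q^1\|_{L^{q_1}(w)}$ and $\|W_Q^{1/p'}\|_{L^{q_1}(w)}$ are comparable to the norm of the linear operator $T_Q$. Inserting this in Theorem~\ref{thm:main}\,(i) gives \eqref{eq:bilinear}.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $w$ be Lebesgue measure. For each integer $L\ge1$, we construct $\sigma$ and $\lambda$ in $[0,1)$ such that
\begin{equation}\label{eq:ratio}
 \|T\|_{L^p(\sigma)\to L^q(w)}\gtrsim L^{1/p}\Big(\int V_\gamma^{r/p'}dx\Big)^{1/r}>0.
\end{equation}
This is enough. Indeed, both sides are homogeneous of degree one in $\lambda$. We place an example in each interval $[l,l+1)$, $l\ge1$, normalized so that its integral equals $2^{-l}$, and with $L$ so large that its norm exceeds $l$.

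For a dyadic interval $F$, let $x_F$ be its left endpoint and $F^{(k)}=[x_F,x_F+2^{-k}|F|)$. Define
\[
 \mathcal B_0=\{[0,1)\},\qquad\mathcal B_{j+1}=\{F^{(k-1)}\setminus F^{(k)}:F\in\mathcal B_j,\ 1\le k\le L\}.
\]
Let $N=2^L$. We use only the generations $0\le j<N$, for which
\[
 \sum_{F\in\mathcal B_j}|F|=(1-2^{-L})^j\in[1/4,1].
\]
The point $x_F$ lies in no interval of a later generation. With $h_j=2^{-(L+2)j}$, put
\[
 \sigma=\sum_{j<N}\sum_{F\in\mathcal B_j}h_j^p|F|\,\delta_{x_F},\qquad
 \lambda_{F^{(k)}}=2^kh_j\quad(F\in\mathcal B_j,\ 1\le k\le L),
\]
and let all other $\lambda_Q$ vanish. Also let $X_j=\sum_{F\in\mathcal B_j}\sum_{k=1}^L2^k1_{F^{(k)}}$, so that $X_j\le2^{L+1}$.

Let $Q=F^{(k)}$ with $F\in\mathcal B_j$ and $1\le k\le L$. Then
\[
 h_j^p|F|\le\sigma(Q)\le2h_j^p|F|,\qquad\rho_Q\le h_jX_j+2^{L+1}\sum_{l>j}h_l\le h_j(X_j+1).
\]
At a point of $F$, we have $X_j+1\le2^{i+1}$, where $i\le L$ is the largest index such that the point lies in $F^{(i)}$. Since $\gamma<1$,
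\[
 \Lambda_{\gamma,Q}^\gamma\le h_j^\gamma\sum_{i\ge k}2^{(i+1)\gamma}2^{k-i}\lesssim(2^kh_j)^\gamma.
\]
So $Q$ contributes at most $Ch_j|F|(h_j^{1-p})^{p'-1}=C|F|$ to $\int V_\gamma\,dx$, and $\int V_\gamma\,dx\lesssim NL$. As $r/p'<1$, Jensen's inequality gives
\begin{equation}\label{eq:Vgamma}
 \Big(\int V_\gamma^{r/p'}dx\Big)^{1/r}\lesssim(NL)^{1/p'}.
\end{equation}

Next, let $f(x_F)=1/h_j$ for $F\in\mathcal B_j$. Then $\|f\|_{L^p(\sigma)}^p\le N$ and $Tf\ge X/2$, where $X=\sum_{j<N}X_j$. The mean of $X_j$ over each $F\in\mathcal B_j$ equals $L$, and $X_i$ is constant on such $F$ when $i<j$. Therefore
\[
 \int X\,dx\ge\frac{NL}4,\qquad\int X_iX_j\,dx\le L^2\quad(i\ne j),\qquad\int X_j^2\,dx\le8N.
\]
It follows that $\|X\|_{L^2}\le3NL\le12\|X\|_{L^1}$. By H\"older's inequality, $\|X\|_{L^q}\gtrsim\|X\|_{L^1}\gtrsim NL$. Hence $\|T\|_{L^p(\sigma)\to L^q(w)}\gtrsim N^{1/p'}L$, which together with \eqref{eq:Vgamma} proves \eqref{eq:ratio}.
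\end{proof}

\begin{thebibliography}{99}

\bibitem{COV1} C. Cascante, J. M. Ortega and I. E. Verbitsky, Nonlinear potentials and two weight trace inequalities for general dyadic and radial kernels, Indiana Univ. Math. J. 53 (2004), 845--882.

\bibitem{COV2} C. Cascante, J. M. Ortega and I. E. Verbitsky, On $L^p$--$L^q$ trace inequalities, J. London Math. Soc. 74 (2006), 497--511.

\bibitem{HHL} T. S. H\"anninen, T. P. Hyt\"onen and K. Li, Two-weight $L^p$-$L^q$ bounds for positive dyadic operators: unified approach to $p\le q$ and $p>q$, Potential Anal. 45 (2016); arXiv:1412.2593.

\bibitem{HV1} T. S. H\"anninen and I. E. Verbitsky, Two-weight $L^p\to L^q$ bounds for positive dyadic operators in the case $0<q<1\le p<\infty$, arXiv:1706.08657.

\bibitem{HV2} T. S. H\"anninen and I. E. Verbitsky, On two-weight norm inequalities for positive dyadic operators, arXiv:1809.10800.

\bibitem{H} T. P. Hyt\"onen, The $A_2$ theorem: remarks and complements, Contemp. Math. 612 (2014), 91--106.

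\bibitem{HP} T. Hyt\"onen and C. P\'erez, Sharp weighted bounds involving $A_\infty$, Anal. PDE 6 (2013), 777--818.

\bibitem{JS} W. B. Johnson and G. Schechtman, Sums of independent random variables in rearrangement invariant function spaces, Ann. Probab. 17 (1989), 789--808.

\bibitem{KMM} V. Kokilashvili, M. Masty{\l}o and A. Meskhi, Two-weight norm estimates for multilinear fractional integrals in classical Lebesgue spaces, arXiv:1407.8197.

\bibitem{LSU} M. T. Lacey, E. T. Sawyer and I. Uriarte-Tuero, Two weight inequalities for discrete positive operators, arXiv:0911.3437.

\bibitem{LS} K. Li and W. Sun, Two weight norm inequalities for the bilinear fractional integrals, Manuscripta Math. 150 (2016), 159--175.

\bibitem{M} K. Moen, Weighted inequalities for multilinear fractional integral operators, Collect. Math. 60 (2009), 213--238.

\bibitem{NWF} G. L. Nemhauser, L. A. Wolsey and M. L. Fisher, An analysis of approximations for maximizing submodular set functions I, Math. Programming 14 (1978), 265--294.

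\bibitem{S1} E. T. Sawyer, A two weight weak type inequality for fractional integrals, Trans. Amer. Math. Soc. 281 (1984), 339--345.

\bibitem{S2} E. T. Sawyer, A characterization of two weight norm inequalities for fractional and Poisson integrals, Trans. Amer. Math. Soc. 308 (1988), 533--545.

\bibitem{T1} H. Tanaka, A characterization of two-weight trace inequalities for positive dyadic operators in the upper triangle case, Potential Anal. 41 (2014); arXiv:1302.4164.

\bibitem{T2} H. Tanaka, The trilinear embedding theorem, Studia Math. 227 (2015); arXiv:1404.2694.

\bibitem{T3} H. Tanaka, The $n$ linear embedding theorem, Potential Anal. 44 (2016); arXiv:1501.02304.

\bibitem{V} I. E. Verbitsky, Weighted norm inequalities for maximal operators and Pisier's theorem on factorization through $L^{p\infty}$, Integral Equations Operator Theory 15 (1992), 124--153.

\end{thebibliography}

\end{document}
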